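# Sharp limit theorems for nonlinear functionals of Volterra processes in the scale of Hida spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Volterra processes for which the Wick powers of the difference quotients converge as Hida distributions. For fractional Brownian motion (fBm), we find the limit for every Hurst index and every square-integrable nonlinearity of Hermite rank at least two. We also determine exactly the Hida spaces in which convergence holds, and prove a central limit theorem in all the others. This sharpens a theorem of Darses, Nourdin and Nualart and connects it with the results of Breuer, Dobrushin, Major and Taqqu.

## 1. Introduction

Let $W$ be the Brownian motion of the white noise space and let $B_t=\int_0^tK(t,x)\,dW_x$ be a Volterra process. Write $D_\varepsilon B_u=(B_{u+\varepsilon}-B_u)/\varepsilon$. Given $T>0$ and an integer $k\ge2$, we study
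$$G_\varepsilon=\int_0^T(D_\varepsilon B_u)^{\diamond k}\,du \tag{1.1}$$
as $\varepsilon\to0$, where $\diamond$ is the Wick product. If $B$ is the fBm of index $H$, then $G_\varepsilon$ is the case $f=h_k$ of
$$G_\varepsilon(f)=\varepsilon^{-k(1-H)}\int_0^Tf\Big(\frac{B_{u+\varepsilon}-B_u}{\varepsilon^H}\Big)du,\qquad f=h_k+\sum_{n>k}a_nh_n,\quad\sum_n n!\,a_n^2<\infty. \tag{1.2}$$
Here $h_n$ is the monic Hermite polynomial of degree $n$.

For the fBm, two regimes have been known since the work of Breuer, Dobrushin, Giraitis, Major, Surgailis and Taqqu [4, 8, 9, 19]:

* if $H>1-\frac1{2k}$, then $G_\varepsilon$ converges in $L^2(\Omega)$ to a Hermite random variable;
* if $H\le1-\frac1{2k}$, then its variance diverges and, once standardized, it is asymptotically normal.

Marcus and Rosen [13] obtained $L^2$ expansions for general $f$ and a class of Gaussian processes with stationary increments.

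Darses, Nourdin and Nualart [6] asked whether some normalization of $G_\varepsilon$ has a non-zero weak limit in the second regime. Building on [15], they proved that
$$G_\varepsilon\longrightarrow\int_0^T\dot B_u^{\diamond k}\,du\quad\text{in the space $(\mathcal S)^*$ of Hida distributions} \tag{1.3}$$
when $K$ is continuously differentiable and satisfies further regularity and integrability conditions ([6], Proposition 4). For the fBm, these conditions hold exactly when $H>\frac12-\frac1k$ ([6], Lemma 7 and Proposition 9). White noise calculus has since been developed for the Rosenblatt process [1] and for general Gaussian processes [12], but we know of no improvement of (1.3).

Three questions remain. For which kernels does (1.3) hold? What happens when $H\le\frac12-\frac1k$? And where, along the scale of Hilbert spaces $(\mathcal S)_{-p}$, $p\ge0$, that leads from $L^2(\Omega)$ to $(\mathcal S)^*$, does the central limit theorem give way to convergence?

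Theorem 3 addresses the first question, with no smoothness assumption on $K$. For even $k$, $G_\varepsilon$ converges for all $T$ if and only if each function $t\mapsto\int_0^tK(t,x)\xi(x)\,dx$, $\xi\in\mathcal S(\mathbb R)$, has a weak derivative in $L^k(0,T)$ for all $T$. For odd $k$, this condition is sufficient, and it is necessary once continuous weights are allowed in (1.1).

Our main result, Theorem 8, answers the other two questions. For the fBm, for every $f$ as in (1.2) and every $p>0$:

* if $H>\frac12-\frac1k$, then
$$G_\varepsilon(f)\to\int_0^T\dot B_u^{\diamond k}\,du\ \text{ in }(\mathcal S)_{-p}\iff 2p>1-H-\tfrac1{2k}; \tag{1.4}$$
* if $H=\frac12-\frac1k$, then
$$\frac{G_\varepsilon(f)}{\log(1/\varepsilon)}\to\ell\,\dot W_0^{\diamond k}\ \text{ in }(\mathcal S)_{-p}\iff 2p\ge\tfrac12+\tfrac1{2k}; \tag{1.5}$$
* if $H<\frac12-\frac1k$, then
$$\varepsilon^{k(1/2-H)-1}G_\varepsilon(f)\to\ell\,\dot W_0^{\diamond k}\ \text{ in }(\mathcal S)_{-p}\iff 2p>\tfrac12+\tfrac1{2k}. \tag{1.6}$$

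The constant $\ell=\ell(H,k)>0$ is explicit. For every remaining value of $p$ we prove a central limit theorem. Thus the question of [6] has a positive answer for all $H\in(0,1)$. For $H\le\frac12-\frac1k$, however, (1.3) fails and the limit depends only on the white noise at time $0$.

In that range one can still recover $\int_0^T\dot B_u^{\diamond k}du$ as a Hadamard finite part. Theorem 10 gives explicit counterterms $\Xi_\varepsilon$ such that, for all $H\in(0,1)$ and $p\ge0$,
$$G_\varepsilon-\Xi_\varepsilon\to\mathrm{f.p.}\!\int_0^T\dot B_u^{\diamond k}\,du\ \text{ in }(\mathcal S)_{-p}\iff 2p>\max\Big\{1-H-\tfrac1{2k},\ k\big(\tfrac12-H\big)-\tfrac12\Big\}. \tag{1.7}$$

The $S$-transform criterion used in [6] does not detect the best $p$, so we estimate norms directly. Away from the origin, an fBm of index $H$ measured in $(\mathcal S)_{-p}$ is comparable to an fBm of index $H+2p$ measured in $L^2(\Omega)$. Near the origin we use dyadic scaling and Taylor subtraction, as in the classical regularization of homogeneous distributions.

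Section 2 collects the tools we need, and Section 3 treats general kernels. We prove (1.4)–(1.6) in Section 4 and (1.7) in Section 5. Section 6, which is independent of the rest, corrects a statement of [6] on the Lévy area.

## 2. White noise preliminaries

### 2.1. The scale of Hida spaces

We follow [11]. Let $A=-\frac{d^2}{dx^2}+1+x^2$ and let $(e_n)_{n\ge0}$ be the Hermite functions, so that $Ae_n=(2n+2)e_n$. For $p\in\mathbb R$, let $\mathcal S_p$ be the Hilbert space with norm $|\xi|_p=\|A^p\xi\|_{L^2(\mathbb R)}$. We use the same symbol for the norm of $\mathcal S_p^{\otimes n}$. The space $(\mathcal S)_{-p}$ consists of the chaos expansions $\Phi=\sum_nI_n(\phi_n)$, with symmetric kernels, such that
$$\|\Phi\|_{-p}^2=\sum_nn!\,|\phi_n|_{-p}^2<\infty .$$
The map $\Gamma(A)^{-p}\Phi=\sum_nI_n((A^{-p})^{\otimes n}\phi_n)$ is an isometry from $(\mathcal S)_{-p}$ onto $L^2(\Omega)$, and $(\mathcal S)^*$ is the inductive limit of the $(\mathcal S)_{-p}$.

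The $S$-transform $S\Phi(\xi)=\sum_n\langle\phi_n,\xi^{\otimes n}\rangle$, $\xi\in\mathcal S(\mathbb R)$, determines $\Phi$ and is continuous in $\Phi$. We have $I_1(\phi)^{\diamond k}=I_k(\phi^{\otimes k})$ and $\dot W_0=I_1(\delta_0)$.

Let $\mathbb H^s$ be the $L^2$ Sobolev space of order $s$ on $\mathbb R$. For $p\ge0$, $\mathcal S_p$ embeds continuously in $\mathbb H^{2p}$, and the two norms are equivalent on functions supported in a fixed compact set (see [3], or interpolate between integer values of $p$). By duality, $|\cdot|_{-p}$ and the norm of $\mathbb H^{-2p}$ are equivalent on distributions supported in a fixed compact set.

Throughout, $C$ is a constant that may change from line to line, and $\asymp$ denotes two-sided bounds for small values of the parameter.

### 2.2. A criterion for asymptotic normality

For a Hilbert space $\mathcal H$ and $1\le r\le k-1$, an element $\phi\in\mathcal H^{\otimes k}$ defines a Hilbert–Schmidt operator $\phi^{(r)}:\mathcal H^{\otimes(k-r)}\to\mathcal H^{\otimes r}$. Set $[\phi]=\max_r\|\phi^{(r)}\|_{\rm op}$. This is a norm, and it is at most the Hilbert norm. If $\mathcal N$ is either of these two norms and $L_1,\dots,L_k$ are bounded operators, then
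$$\mathcal N\big((L_1\otimes\dots\otimes L_k)\phi\big)\le\|L_1\|\cdots\|L_k\|\,\mathcal N(\phi). \tag{2.1}$$

We call a family $F_\varepsilon\in(\mathcal S)_{-p}$ *asymptotically normal in $(\mathcal S)_{-p}$* if
$$\big(W,\ \Gamma(A)^{-p}F_\varepsilon/\|F_\varepsilon\|_{-p}\big)\longrightarrow(W,N)$$
in finite-dimensional distributions, where $N$ is standard normal and independent of $W$.

**Lemma 1.** *Let $\phi_\varepsilon\in\mathcal S_{-p}^{\otimes k}$ be symmetric and non-zero, with $[\phi_\varepsilon]=o(|\phi_\varepsilon|_{-p})$. Then $I_k(\phi_\varepsilon)$ is asymptotically normal in $(\mathcal S)_{-p}$.*

**Proof.** By isometry and normalization, we may assume $p=0$ and $k!|\phi_\varepsilon|_0^2=1$. Nualart and Peccati [16] proved that $I_k(\phi_\varepsilon)\to N$ in law if the contractions $\phi_\varepsilon\otimes_r\phi_\varepsilon$, $1\le r\le k-1$, tend to zero. Peccati and Tudor [18] proved that the convergence is then joint with $W$, with an independent limit. It remains to note that
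$$|\phi\otimes_r\phi|_0=\|\phi^{(r)*}\phi^{(r)}\|_{\rm HS}\le[\phi]\,|\phi|_0.\qquad\square$$

## 3. Convergence for general Volterra processes

Let $K_t=K(t,\cdot)\mathbf 1_{[0,t]}\in L^2(\mathbb R)$, so that $B_t=I_1(K_t)$, and put $b_\xi(t)=\langle K_t,\xi\rangle$. We assume only that $b_\xi\in L^k(0,T)$ for all $\xi\in\mathcal S(\mathbb R)$ and $T>0$. This serves to give (1.1) a meaning, by the following lemma.

**Lemma 2.** *Let $\Lambda_\varepsilon:\mathcal S(\mathbb R)\to L^k(0,T)$, $0\le\varepsilon\le1$, be linear maps with $\|\Lambda_\varepsilon\xi\|_{L^k}\le C|\xi|_q$. Then $\Lambda_\varepsilon\xi=\langle\lambda^\varepsilon,\xi\rangle$ for a unique $\lambda^\varepsilon\in L^k(0,T;\mathcal S_{-q-2})$. If $\Lambda_\varepsilon\xi\to\Lambda_0\xi$ for each $\xi$, then $\lambda^\varepsilon\to\lambda^0$ in that space.*

**Proof.** Take $\lambda^\varepsilon=\sum_n(\Lambda_\varepsilon e_n)e_n$. The $n$th term has norm at most $C(2n+2)^{-2}$, uniformly in $\varepsilon$. Hence the series converges, and we may pass to the limit term by term. $\square$

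The map $\xi\mapsto b_\xi\in L^k(0,T)$ has a closed graph, since $\xi\mapsto b_\xi(t)$ is continuous for each $t$. It is therefore continuous. Lemma 2, applied on $(0,T+1)$, shows that (1.1) is a Bochner integral in some $(\mathcal S)_{-p}$.

**Theorem 3.** *Let $k\ge2$. The following statements, each required for all $T>0$, are equivalent.*

*(a) For each $\xi\in\mathcal S(\mathbb R)$, the function $b_\xi$ has a weak derivative in $L^k(0,T)$.*

*(b) For some $p$, $D_\varepsilon B$ converges in $L^k(0,T;(\mathcal S)_{-p})$ to a limit $\dot B$.*

*(c) For each $w\in C([0,T])$, $\int_0^Tw(u)(D_\varepsilon B_u)^{\diamond k}du$ converges in $(\mathcal S)^*$.*

*The limit in (c) is then $\int_0^Tw(u)\dot B_u^{\diamond k}du$, with $S$-transform $\int_0^Tw\,(b_\xi')^k\,du$. If $k$ is even, these statements are also equivalent to the convergence of $G_\varepsilon$ in $(\mathcal S)^*$ for all $T>0$.*

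**Proof.** Assume (a). The closed graph theorem gives $\|b_\xi'\|_{L^k(0,T+1)}\le C|\xi|_q$ for some $q$. Since $D_\varepsilon b_\xi$ is an average of translates of $b'_\xi$, it obeys the same bound in $L^k(0,T)$ and converges there to $b_\xi'$. Lemma 2 gives (b).

That (b) implies (c), with the stated limit, follows from Hölder's inequality and the bound
$$|\phi^{\otimes k}-\psi^{\otimes k}|_{-p}\le k\,|\phi-\psi|_{-p}\,(|\phi|_{-p}+|\psi|_{-p})^{k-1}.$$

Assume (c). Taking $S$-transforms, we see that $\int_0^Tw\,(D_{1/n}b_\xi)^kdu$ converges for each continuous $w$. By the Banach–Steinhaus theorem,
$$\sup_n\int_0^T|D_{1/n}b_\xi|^k\,du<\infty. \tag{3.1}$$
A subsequence of $D_{1/n}b_\xi$ thus converges weakly in $L^k(0,T)$, and its limit is the distributional derivative of $b_\xi$. This proves (a). For even $k$, the weight $w=1$ already gives (3.1). $\square$

**Remark 4.** The hypotheses of [6] imply (a), as the proof of Proposition 4 there shows. The following two families need no smoothness at all.

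1. Let $K(t,x)=g(t-x)$ with $g\in L^2_{\rm loc}[0,\infty)$. Then $b_\xi'(t)=g(t)\xi(0)+\int_0^tg(x)\xi'(t-x)dx$. So (a) holds if and only if $g\in L^k_{\rm loc}[0,\infty)$.
2. Let $K(t,x)=t^{H-1/2}g(x/t)$ with $H>0$, $g\in L^2(0,1)$ and $\int_0^1g\ne0$. Then $b_\xi(t)=t^{H+1/2}\int_0^1g(x)\xi(tx)dx$. So (a) holds if and only if $H>\frac12-\frac1k$.

## 4. The case of fractional Brownian motion

Fix $H\in(0,1)$ and $p\ge0$, and set
$$\alpha=H-\tfrac12,\qquad\beta=H+\tfrac12,\qquad s=2p,$$
$$\theta=k\big(\tfrac12-H\big)-1,\qquad\tau=k(1-H-s)-\tfrac12 .$$
The exponent $\theta$ measures the divergence created at the origin, and $\tau$ the divergence created elsewhere. Note that $\tau-\theta=k(\frac12-s)+\frac12$. For $0<\delta\le1$, let
$$\omega(\delta)=1\ \ (\tau<0),\qquad\omega(\delta)=\sqrt{\log(2/\delta)}\ \ (\tau=0),\qquad\omega(\delta)=\delta^{-\tau}\ \ (\tau>0).$$

### 4.1. The kernel

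As in [6], we use the representation (see [7])
$$K(t,x)=c_H\Big[\Big(\frac{t(t-x)}x\Big)^\alpha-\alpha x^{-\alpha}\int_x^tu^{\alpha-1}(u-x)^\alpha du\Big],\qquad0<x<t. \tag{4.1}$$
This kernel is homogeneous of degree $\alpha$, and it is positive when $H\le\frac12$. We have $G_\varepsilon=I_k(g_\varepsilon)$, where
$$g_\varepsilon=\int_0^T(D_\varepsilon K_u)^{\otimes k}du .$$

Let $\mu_i=\int_0^1K(1,x)x^idx$, and let $d_i$ be the distribution $\xi\mapsto\xi^{(i)}(0)/i!$. Write $K_+\xi=b_\xi'$. Since $b_\xi(t)=t^\beta\int_0^1K(1,x)\xi(tx)dx$, we have, for every $m$,
$$K_+\xi(t)=\sum_{i\le m}(\beta+i)\mu_i\langle d_i,\xi\rangle\,t^{\alpha+i}+O(t^{\alpha+m+1}),\qquad t\to0. \tag{4.2}$$

Let $Y_a=x_+^{a-1}/\Gamma(a)$, $a\in\mathbb R$, be the Riemann–Liouville distributions. They satisfy $Y_a*Y_{-a}=\delta_0$. With $F=Y_\beta*(x_+^{-\alpha}\xi)$ and $c'_H=c_H\Gamma(\beta)$, formula (4.1) gives
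$$b_\xi(t)=c_H'\Big(t^\alpha F(t)-\alpha\int_0^tu^{\alpha-1}F(u)\,du\Big).$$
Differentiating, we obtain the well-known factorization
$$K_+\xi(t)=c'_H\,t^\alpha\,\big(Y_\alpha*(x_+^{-\alpha}\xi)\big)(t),\qquad t>0. \tag{4.3}$$

### 4.2. Estimates away from the origin

Put $H'=H+s$ and $\nu=H'-\frac12=s+\alpha$. When $H'<1$, let $\mathfrak H$ be the Hilbert space associated with an fBm of index $H'$, so that $\|\varphi\|_{\mathfrak H}^2=c\int|\hat\varphi(y)|^2|y|^{-2\nu}dy$. Since $|\nu|<\frac12$, this norm is equivalent to that of $\mathbb H^{-\nu}$ on distributions supported in a fixed compact set.

Let $\mathfrak H_0\subset\mathfrak H$ be the closed span of the indicators of subintervals of $[T/2,T+1]$. Fix $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[T/2,T+1]$.

**Lemma 5.** *Assume $H'<1$.*

*(1) There is a bounded operator $L:\mathfrak H_0\to\mathcal S_{-p}$ with $L\mathbf 1_{[u,v]}=K_v-K_u$.*

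*(2) There is a linear map $Q:\mathcal S(\mathbb R)\to C_c^\infty(0,\infty)$ such that $K_+Q\eta=\chi\eta$ on $(0,T+1]$, and whose transpose $M$ is bounded from $\mathcal S_{-p}$ to $\mathfrak H$.*

**Proof.** We have $Y_a*\eta=e^{x}\big((e^{-x}Y_a)*(e^{-x}\eta)\big)$, and $e^{-x}Y_a$ has Fourier transform $(1+iy)^{-a}$. Hence, for $m_1,m_2\in C_c^\infty(\mathbb R)$ and real $a,r$,
$$\eta\mapsto m_1\big(Y_a*(m_2\eta)\big)\ \text{ is bounded from }\mathbb H^r\text{ to }\mathbb H^{r+a}. \tag{4.4}$$
Choose $\chi_1\in C_c^\infty(0,\infty)$ equal to $1$ on an open interval containing $\operatorname{supp}\chi$.

(1) By (4.3) and (4.4), $\|\chi K_+(\chi_1\xi)\|_{\mathbb H^\nu}\le C\|\xi\|_{\mathbb H^s}$. In $\chi K_+((1-\chi_1)\xi)$, the kernel $Y_\alpha(t-x)$ is evaluated only at a positive distance from its singularity. As $x_+^{-\alpha}$ is locally square-integrable, this function has $C^1$ norm at most $C\|\xi\|_{L^2}$. Thus $\|\chi K_+\xi\|_{\mathbb H^\nu}\le C|\xi|_p$. For a step function $\varphi\in\mathfrak H_0$, it follows that
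$$|\langle L\varphi,\xi\rangle|=\Big|\int\varphi\,\chi K_+\xi\Big|\le C\|\varphi\|_{\mathfrak H}|\xi|_p .$$

(2) Let $\zeta=Y_{-\alpha}*(x^{-\alpha}\chi\eta)$ and $Q\eta=\chi_1x^\alpha\zeta/c'_H$. The function $\zeta$ vanishes to the left of $\operatorname{supp}\chi$, so $\chi_1\zeta=\zeta$ on a neighbourhood of $(-\infty,T+1]$. Since $Y_\alpha$ is supported in $[0,\infty)$, (4.3) gives $K_+Q\eta=\chi\eta$ on $(0,T+1]$.

By (4.4), $|Q\eta|_p\le C\|\eta\|_{\mathbb H^\nu}$, so $M$ is bounded into $\mathbb H^{-\nu}$. Its values are supported in $\operatorname{supp}\chi$, so it is bounded into $\mathfrak H$. $\square$

For $0<\delta\le1$, set $\psi_\delta=\int_{T/2}^T(D_\delta K_u)^{\otimes k}du$.

**Lemma 6.**

*(1) If $\tau<0$, then $\psi_\delta$ converges in $\mathcal S_{-p}^{\otimes k}$ to the element $\psi_0$ given by $\langle\psi_0,\xi_1\otimes\dots\otimes\xi_k\rangle=\int_{T/2}^T\prod_lK_+\xi_l\,du$.*

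*(2) If $\tau\ge0$, then $|\psi_\delta|_{-p}\le C\omega(\delta)$ and $[\psi_\delta]=o(\omega(\delta))$.*

*(3) If $\tau\ge0$, there is $c>0$ such that $|g_\varepsilon-a\delta_0^{\otimes k}|_{-p}\ge c\,\omega(\varepsilon)$ for all small $\varepsilon$ and all $a\in\mathbb R$.*

*(4) If $\tau\ge0$, no $z\in\mathcal S_{-p}^{\otimes k}$ satisfies $\langle z,\xi_1\otimes\dots\otimes\xi_k\rangle=\int_0^T\prod_lK_+\xi_l\,du$ for all $\xi_l\in C_c^\infty(0,\infty)$.*

**Proof.** For a bounded function $w$ supported in $[0,T]$, put
$$\varphi^w_\delta=\int w(u)\,(\delta^{-1}\mathbf 1_{[u,u+\delta]})^{\otimes k}du,$$
and write $\varphi_\delta$ when $w=\mathbf 1_{[T/2,T]}$. If $H'<1$, then $\psi_\delta=L^{\otimes k}\varphi_\delta$.

(1) The condition $\tau<0$ means $H'>1-\frac1{2k}$. Decreasing $p$ if necessary, we may also assume $H'<1$. Then $\varphi_\delta$ converges in $\mathfrak H^{\otimes k}$: this is the classical $L^2$ convergence for an fBm of index $H'$ (see [13], or (1.5) in [6]). Apply $L^{\otimes k}$, and identify the limit by testing.

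From now on $\tau\ge0$, so that $H'\le1-\frac1{2k}$. Let $\rho=\rho_{H'}$, where
$$\rho_{H'}(x)=\tfrac12\big(|x+1|^{2H'}+|x-1|^{2H'}-2|x|^{2H'}\big).$$
With the continuous, compactly supported function $\Lambda(y)=\int w(u)w(u+y)du$, we have, for $w\neq0$,
$$\|\varphi_\delta^w\|^2_{\mathfrak H^{\otimes k}}=\delta^{-2\tau}\int_{\mathbb R}\rho(x)^k\Lambda(\delta x)\,dx\asymp\omega(\delta)^2. \tag{4.5}$$
Indeed, if $\tau=0$, then $\rho(x)^k\sim c/|x|$ at infinity, with $c>0$. If $\tau>0$, the integral tends to $\Lambda(0)\int\rho^k$, and $\int\rho^k>0$. This last fact is clear for $H'\ge\frac12$. For $H'<\frac12$, $\rho$ is the Fourier transform of $\varrho(y)=c(1-\cos y)|y|^{-1-2H'}$, which is bounded, integrable and a.e. positive, so $\int\rho^k=2\pi\varrho^{*k}(0)>0$.

(2) The first bound follows from (4.5). For the second, note that $\varphi_\delta^{(r)}=R_rR_{k-r}^*$, where
$$R_rv=\int_{T/2}^Tv(u)(\delta^{-1}\mathbf 1_{[u,u+\delta]})^{\otimes r}du,\qquad v\in L^2(T/2,T).$$
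The operator $R_r^*R_r$ has kernel $\delta^{2r(H'-1)}\rho((u-u')/\delta)^r$.

Take $b=1/k$ if $\tau=0$, and $1/k<b<\min\{2-2H',1/(k-1)\}$ if $\tau>0$. Then $|\rho(x)|\le C|x|^{-b}$ and $rb<1$ for $r\le k-1$. Schur's test gives $\|R_r\|^2\le C\delta^{2r(H'-1)+rb}$. Therefore
$$[\varphi_\delta]^2\le C\delta^{-2\tau+kb-1}=o(\omega(\delta)^2),$$
and (2.1) transfers this bound to $\psi_\delta$.

(3) We may assume that the norm is finite. Lemma 5(2) gives
$$M^{\otimes k}(g_\varepsilon-a\delta_0^{\otimes k})=\int_0^T(\varepsilon^{-1}\chi\mathbf 1_{[u,u+\varepsilon]})^{\otimes k}du. \tag{4.6}$$
The function $(\chi-\chi(u))\mathbf 1_{[u,u+\varepsilon]}=\int_u^{u+\varepsilon}\chi'(t)\mathbf 1_{[t,u+\varepsilon]}dt$ has $\mathfrak H$-norm $O(\varepsilon^{1+H'})$. So (4.6) differs from $\varphi_\varepsilon^w$, with $w=\chi^k\mathbf 1_{[0,T]}$, by $O(\varepsilon^{1/2-\tau})=o(\omega(\varepsilon))$. Now use (4.5) and the boundedness of $M$.

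(4) For such a $z$ and the same $w$, we would have $M^{\otimes k}z=\int w(u)\delta_u^{\otimes k}du\in\mathfrak H^{\otimes k}$. Convolution with $\varepsilon^{-1}\mathbf 1_{[0,\varepsilon]}$ is a contraction of $\mathfrak H$. Applying it in each variable would show that $\varphi^w_\varepsilon$ is bounded, contrary to (4.5). $\square$

### 4.3. Estimates near the origin

Let $\mathcal E$ be the subspace of $\mathcal S_{-p}$ of distributions supported in $[0,T+1]$. For $0<\lambda\le1$ and $\phi\in\mathcal E$, define
$$\langle U_\lambda\phi,\xi\rangle=\langle\phi,\xi(\lambda\,\cdot)\rangle,\qquad\pi_i\phi=\langle\phi,x^i\rangle\,d_i .$$
For multi-indices $\mathbf i=(i_1,\dots,i_k)$, write $|\mathbf i|=\sum_li_l$, and set
$$V_j=2^{j\theta}U_{2^{-j}}^{\otimes k},\qquad\Pi_m=\sum_{|\mathbf i|\le m}\pi_{i_1}\otimes\dots\otimes\pi_{i_k}.$$

By homogeneity, $D_{\lambda\delta}K_{\lambda u}=\lambda^\alpha U_\lambda D_\delta K_u$. For $0<\varepsilon\le1$, let $J$ be the integer with $\frac12<2^J\varepsilon\le1$. Cutting $[0,T]$ at the points $2^{-j}T$, $1\le j\le J$, gives
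$$g_\varepsilon=\sum_{j=0}^JV_j\psi_{\varepsilon,j},\qquad\psi_{\varepsilon,j}=\psi_{2^j\varepsilon}\ \ (j<J),\qquad\psi_{\varepsilon,J}=g_{2^J\varepsilon}. \tag{4.7}$$
Lemma 6 and the trivial bound $|g_\delta|_0,|\psi_\delta|_0\le T\delta^{k(H-1)}$ yield
$$|\psi_{\varepsilon,j}|_{-p}\le C\omega(2^j\varepsilon),\qquad0\le j\le J. \tag{4.8}$$

**Lemma 7.** *Let $\mathcal N$ be either $|\cdot|_{-p}$ or $[\cdot]$, and let $\phi\in\mathcal E^{\otimes k}$.*

*(1) We have $\mathcal N(V_j\phi)\le C2^{j\gamma}\mathcal N(\phi)$, where $\gamma=\max(\theta,\tau-\frac14)$.*

*(2) If $m\ge0$ is an integer and $m<\sigma<\min(m+1,s-\frac12)$, then*
$$\mathcal N\big((1-\Pi_m)V_j\phi\big)\le C2^{j(\theta-\sigma)}\mathcal N(\phi).$$

**Proof.** Let $I=(-1,T+2)$. Let $n_s(\eta)$ be the Sobolev–Slobodeckij seminorm of order $s$ on $I$, which is $\|\eta^{(s)}\|_{L^2(I)}$ for integer $s$. It vanishes on polynomials of degree less than $s$. For $v\in\mathcal E$, smooth $\eta$ and $\xi\in\mathcal S(\mathbb R)$,
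$$|\langle v,\eta\rangle|\le C|v|_{-p}\big(\|\eta\|_{L^2(I)}+n_s(\eta)\big),\qquad n_s(\xi(\lambda\,\cdot))\le C\lambda^{s-1/2}|\xi|_p. \tag{4.9}$$

(1) Let $\sigma=\min(0,s-\frac12-\frac1{4k})$. By Sobolev's embedding, $\mathbb H^s\subset L^q$ for some $q\in[2,\infty]$ with $1/q\le-\sigma$. Hence
$$\|\xi(\lambda\,\cdot)\|_{L^2(I)}\le C\lambda^{-1/q}\|\xi\|_{L^q}\le C\lambda^\sigma|\xi|_p,$$
and (4.9) gives $\|U_\lambda\|\le C\lambda^\sigma$ on $\mathcal E$. Since $\theta-k\sigma=\gamma$, the claim follows from (2.1).

(2) Now $\mathbb H^s$ embeds in the Hölder space $C^\sigma$, so $\pi_0,\dots,\pi_m$ are bounded on $\mathcal E$. By Taylor's formula,
$$\eta(x)=\xi(\lambda x)-\sum_{i\le m}\lambda^i\langle d_i,\xi\rangle x^i$$
is bounded on $I$ by $C\lambda^\sigma|\xi|_p$. Also $n_s(\eta)=n_s(\xi(\lambda\,\cdot))$. So (4.9) gives
$$U_\lambda=\sum_{i\le m}\lambda^i\pi_i+O(\lambda^\sigma)$$
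in operator norm. Expand the $k$th tensor power. The products of the $\pi_i$ of total degree at most $m$ add up to $\Pi_mU_\lambda^{\otimes k}$. Every other term is $O(\lambda^\sigma)$, by (2.1) and because $\sigma<m+1$. $\square$

### 4.4. The limit theorem

When $\theta\ge0$, we have $H<\frac12$ and so $\mu_0>0$. Define
$$\ell=(\beta\mu_0)^k\ \text{ if }\theta=0,\qquad\ell=\mu_0^k\int_0^\infty\big((x+1)^\beta-x^\beta\big)^kdx\ \text{ if }\theta>0 .$$
The integrand is asymptotic to $\beta^kx^{-\theta-1}$ at infinity, so $0<\ell<\infty$.

**Theorem 8.** *Let $H\in(0,1)$, $k\ge2$, $p>0$, and let $f$ be as in (1.2). The value $p=0$ is also allowed when $f=h_k$.*

*(1) If $\theta<0$, then $G_\varepsilon(f)\to\int_0^T\dot B_u^{\diamond k}du$ in $(\mathcal S)_{-p}$ if and only if $\tau<0$.*

*(2) If $\theta=0$, then $G_\varepsilon(f)/\log(1/\varepsilon)\to\ell\,\dot W_0^{\diamond k}$ in $(\mathcal S)_{-p}$ if and only if $\tau\le0$.*

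*(3) If $\theta>0$, then $\varepsilon^\theta G_\varepsilon(f)\to\ell\,\dot W_0^{\diamond k}$ in $(\mathcal S)_{-p}$ if and only if $\tau<\theta$.*

*(4) The remaining cases are $\tau\ge0$ with $\tau>\theta$, and $\tau=\theta>0$. Set $F_\varepsilon=G_\varepsilon(f)$ in the first, and $F_\varepsilon=G_\varepsilon(f)-\varepsilon^{-\theta}\ell\,\dot W_0^{\diamond k}$ in the second. Then $\|F_\varepsilon\|_{-p}\asymp\omega(\varepsilon)$, and $F_\varepsilon$ is asymptotically normal in $(\mathcal S)_{-p}$.*

**Proof.** The "only if" assertions follow from the norm estimate in (4). In Steps 1–3 we take $f=h_k$.

*Step 1. The case $\theta<0$, $\tau<0$.* Here $\gamma<0$. By (4.7), (4.8), Lemmas 6(1) and 7(1), and dominated convergence, $g_\varepsilon\to\sum_{j\ge0}V_j\psi_0$ in $\mathcal S_{-p}^{\otimes k}$. By scaling,
$$\langle V_j\psi_0,\xi_1\otimes\dots\otimes\xi_k\rangle=\int_{2^{-j-1}T}^{2^{-j}T}\prod_lK_+\xi_l\,du. \tag{4.10}$$
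Hence the limit of $G_\varepsilon$ has $S$-transform $\int_0^T(K_+\xi)^kdu$, as required.

*Step 2. The case $\tau\ge0$, $\tau>\theta$.* Here $\gamma<\tau$ and $\omega(2^j\varepsilon)\le2^{-j\tau}\omega(\varepsilon)$. For both norms $\mathcal N$,
$$\frac{\mathcal N(g_\varepsilon)}{\omega(\varepsilon)}\le C\sum_{j=0}^J2^{j(\gamma-\tau)}\frac{\mathcal N(\psi_{\varepsilon,j})}{\omega(2^j\varepsilon)} .$$
The ratios on the right are uniformly bounded. For $\mathcal N=[\cdot]$ and fixed $j$, they tend to zero by Lemma 6(2). Thus $|g_\varepsilon|_{-p}\le C\omega(\varepsilon)$ and $[g_\varepsilon]=o(\omega(\varepsilon))$. Lemma 6(3) gives the matching lower bound, and Lemma 1 applies.

*Step 3. The case $\theta\ge0$, $\tau\le\theta$.* Here $s\ge\frac12+\frac1{2k}$. Since $\langle K_t,1\rangle=\mu_0t^\beta$,
$$\Pi_0g_\varepsilon=\varepsilon^{-\theta}\mu_0^k\int_0^{T/\varepsilon}\big((x+1)^\beta-x^\beta\big)^kdx\ \delta_0^{\otimes k}.$$
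The coefficient is asymptotic to $\ell\log(1/\varepsilon)$ if $\theta=0$, and to $\ell\varepsilon^{-\theta}$ if $\theta>0$. Lemma 7(2), with $m=0$ and a small $\sigma>0$, gives
$$\varepsilon^\theta\mathcal N\big((1-\Pi_0)g_\varepsilon\big)\le C\sum_{j=0}^J2^{-j\sigma}(2^j\varepsilon)^\theta\mathcal N(\psi_{\varepsilon,j}). \tag{4.11}$$

If $\theta=0$, the right-hand side is $O(\sqrt{\log(2/\varepsilon)})$, which proves the convergence in (2).

If $\theta>0$ and $\tau<\theta$, then $\delta^\theta\omega(\delta)$ is bounded and tends to zero with $\delta$. So (4.11) tends to zero, which proves the convergence in (3).

If $\tau=\theta>0$, then (4.11) is bounded for $\mathcal N=|\cdot|_{-p}$ and tends to zero for $\mathcal N=[\cdot]$. The kernel of $F_\varepsilon$ is $(1-\Pi_0)g_\varepsilon+o(\varepsilon^{-\theta})$. Lemmas 6(3) and 1 then complete the proof of (4).

*Step 4. General $f$ and $p>0$.* Let $\lambda_*=\max(0,\theta,\tau)$. In all cases, (4.7), (4.8) and Lemma 7(1) give
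$$|g_\varepsilon|_{-p}\le C\varepsilon^{-\lambda_*}\log^2(2/\varepsilon).$$
Put $v_u=\varepsilon^{-H}(K_{u+\varepsilon}-K_u)$ and $m_n=|\int_0^Tv_u^{\otimes n}du|_{-p}$. With $n$ in place of $k$, the last bound reads
$$m_n\le C_n\,\varepsilon^{\kappa_n}\log^2(2/\varepsilon),\qquad\kappa_n=\min\Big\{n(1-H),\ \frac n2+1,\ 2pn+\frac12\Big\}.$$
Since $p>0$, the sequence $\kappa_n$ is strictly increasing.

Next, $m_n^2=\iint_{[0,T]^2}\langle v_u,v_{u'}\rangle_{-p}^n\,du\,du'$ and $|v_u|_{-p}\le|v_u|_0=1$. So $m_n\le m_{n'}$ whenever $n'\le n$ is even, and hence $\sup_{n>k}m_n\le m_{k+1}+m_{k+2}$. As $\kappa_k=k(1-H)-\lambda_*$, we obtain
$$\|G_\varepsilon(f)-G_\varepsilon\|_{-p}=\varepsilon^{-k(1-H)}\Big(\sum_{n>k}n!\,a_n^2m_n^2\Big)^{1/2}=o(\varepsilon^{-\lambda_*}).$$
This error is negligible in each of Steps 1–3. $\square$

**Remark 9.** In the case of Step 2, the estimate $[g_\varepsilon]=o(|g_\varepsilon|_{-p})$ shows that $G_\varepsilon/\|G_\varepsilon\|_{-p}$ tends weakly to zero. So no normalization of $G_\varepsilon$ has a non-zero limit in that space $(\mathcal S)_{-p}$, even weakly.

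The threshold $\frac12-\frac1k$ is tied to the Volterra representation (4.1) chosen in [6]. For the moving average representation used in [2], the functions $b_\xi$ are smooth up to $t=0$, and the proof of Theorem 3 gives (1.3) for every $H$.

## 5. Proof of the convergence (1.7)

By (4.2), we can write
$$(K_+\xi(u))^k=\sum_{0\le n\le\theta}q_n(\xi)\,u^{n-\theta-1}+r_\xi(u),\qquad q_n(\xi)=\sum_{|\mathbf i|=n}\prod_l(\beta+i_l)\mu_{i_l}\langle d_{i_l},\xi\rangle,$$
with $r_\xi$ integrable on $(0,T)$. As usual, $\mathrm{f.p.}\int_0^Tu^{a-1}du$ means $T^a/a$ for $a\ne0$ and $\log T$ for $a=0$. We define $Z=\mathrm{f.p.}\int_0^T\dot B_u^{\diamond k}du$ by
$$SZ(\xi)=\sum_{0\le n\le\theta}q_n(\xi)\ \mathrm{f.p.}\!\int_0^Tu^{n-\theta-1}du+\int_0^Tr_\xi(u)\,du. \tag{5.1}$$
The proof below shows in particular that $Z\in(\mathcal S)^*$.

To define the counterterms, set
$$w_{\mathbf i}(x)=\prod_l\big((x+1)^{\beta+i_l}-x^{\beta+i_l}\big),\qquad X_{\mathbf i}=I_1(\mu_{i_1}d_{i_1})\diamond\dots\diamond I_1(\mu_{i_k}d_{i_k}).$$
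Thus $X_{\mathbf i}$ is a Wick monomial in the derivatives of the white noise at $0$, and
$$w_{\mathbf i}(x)\sim x^{|\mathbf i|-\theta-1}\prod_l(\beta+i_l),\qquad x\to\infty. \tag{5.2}$$
Let
$$\Xi_\varepsilon=\sum_{|\mathbf i|<\theta}\varepsilon^{|\mathbf i|-\theta}\Big(\int_0^\infty w_{\mathbf i}\Big)X_{\mathbf i}+\sum_{|\mathbf i|=\theta}\Big(\int_0^{1/\varepsilon}w_{\mathbf i}\Big)X_{\mathbf i}.$$
This does not depend on $T$, and it vanishes when $\theta<0$.

**Theorem 10.** *For $H\in(0,1)$, $k\ge2$ and $p\ge0$, the following are equivalent:*

*(a) $G_\varepsilon-\Xi_\varepsilon\to Z$ in $(\mathcal S)_{-p}$;*

*(b) $Z\in(\mathcal S)_{-p}$;*

*(c) $2p>\max\{1-H-\frac1{2k},\ k(\frac12-H)-\frac12\}$.*

**Proof.** Condition (c) says that $\tau<0$ and $s>\theta+\frac12$. Clearly (a) implies (b).

*Step 1. (c) implies (a).* For $\theta<0$, this is Theorem 8(1). Let $\theta\ge0$ and $m=\lfloor\theta\rfloor$, and choose $\sigma$ with $\theta<\sigma<\min(m+1,s-\frac12)$. By (4.7), (4.8), Lemmas 6(1) and 7(2), and dominated convergence,
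$$(1-\Pi_m)g_\varepsilon\to\sum_{j\ge0}(1-\Pi_m)V_j\psi_0\quad\text{in }\mathcal S_{-p}^{\otimes k}.$$
By (4.10) and the identity $K_+(x^i)(u)=(\beta+i)\mu_iu^{\alpha+i}$, the pairing of this limit with $\xi^{\otimes k}$ is $\int_0^Tr_\xi\,du$.

Moreover, $\langle K_t,x^i\rangle=\mu_it^{\beta+i}$, so
$$I_k(\Pi_mg_\varepsilon)=\sum_{|\mathbf i|\le m}\varepsilon^{|\mathbf i|-\theta}\Big(\int_0^{T/\varepsilon}w_{\mathbf i}\Big)X_{\mathbf i}.$$
Each of these $X_{\mathbf i}$ lies in $(\mathcal S)_{-p}$, because $m<s-\frac12$. By (5.2), the coefficient of $X_{\mathbf i}$ in $I_k(\Pi_mg_\varepsilon)-\Xi_\varepsilon$ tends to
$$\prod_l(\beta+i_l)\ \mathrm{f.p.}\!\int_0^Tu^{|\mathbf i|-\theta-1}du .$$
Adding the two limits gives (5.1).

*Step 2. (b) implies $\tau<0$.* Write $Z=I_k(z)$ with $z$ symmetric. If $\xi_1\in C_c^\infty(0,\infty)$, then $K_+\xi_1$ vanishes near $0$. Polarizing (5.1) therefore gives
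$$\langle z,\xi_1\otimes\dots\otimes\xi_k\rangle=\int_0^T\prod_lK_+\xi_l\,du \tag{5.3}$$
for all $\xi_2,\dots,\xi_k\in\mathcal S(\mathbb R)$. Lemma 6(4) then forces $\tau<0$.

*Step 3. (b) implies $s>\theta+\frac12$.* The inequality $\tau<0$ reads $s>\frac12+\frac1k(\theta+\frac12)$, which implies the claim when $\theta<0$. Suppose then that $\theta\ge0$ and, for a contradiction, that $s\le\theta+\frac12$.

In (5.3), take $\xi_2=\dots=\xi_k$ equal to $1$ on $[0,T]$, so that $K_+\xi_l(u)=\beta\mu_0u^\alpha$ there. With $a=(k-1)\alpha<0$, we get
$$\Big|\int_0^Tu^aK_+\xi(u)\,du\Big|\le C\|\xi\|_{\mathbb H^{\theta+1/2}},\qquad\xi\in C_c^\infty(0,T). \tag{5.4}$$

Fix a non-zero $\eta\ge0$ in $C_c^\infty(0,T)$, and let $\eta_j=2^{-j\theta}\eta(2^j\cdot)$. Since $K>0$, we have $b_\eta\ge0$. Scaling and integration by parts give
$$\int_0^Tu^aK_+\eta_j\,du=\int_0^{2^jT}u^ab_\eta'(u)\,du\ge|a|\int_0^Tu^{a-1}b_\eta(u)\,du=:c>0 .$$
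So for $\xi=\sum_{0\le j<n}\eta_j$, the left-hand side of (5.4) is at least $cn$.

On the other hand, $\|\xi\|_{L^2}\le C$. Since $|y|^{\theta+1}|\hat\eta(y)|\le C\min(|y|,1/|y|)$,
$$|y|^{\theta+1}|\hat\xi(y)|\le\sum_{j<n}|2^{-j}y|^{\theta+1}|\hat\eta(2^{-j}y)|\le C\min(|y|,1,2^n/|y|).$$
Squaring and integrating against $dy/|y|$ gives $\|\xi\|^2_{\mathbb H^{\theta+1/2}}\le Cn$. For large $n$, this contradicts (5.4). $\square$

## 6. A functional related to the Lévy area

Let $B^{(1)},B^{(2)}$ be independent fBms of index $H<\frac12$. Put $\rho=\rho_H$ and
$$\widetilde G_\varepsilon=\int_0^TB_u^{(1)}D_\varepsilon B_u^{(2)}\,du.$$
Theorem 12 of [6] gives a limit for $\varepsilon^{1/2-H}\widetilde G_\varepsilon$ whose variance is proportional to $\int_0^\infty\rho$. This integral vanishes for $H<\frac12$, so that limit is zero. The assertion drawn from it, that $\widetilde G_\varepsilon$ diverges in $L^2(\Omega)$ for all $H<\frac12$ ([6], Proposition 11(1)), is incorrect.

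The transition occurs at $H=\frac14$. This threshold is well known for other approximations [5, 10, 14, 17, 20], and we include the short argument for this one.

**Theorem 11.** *If $\frac14<H<\frac12$, then $\widetilde G_\varepsilon$ converges in $L^2(\Omega)$. If $H=\frac14$, then $\widetilde G_\varepsilon/\sqrt{\log(1/\varepsilon)}$ converges in law to $\mathscr N(0,T/8)$. If $H<\frac14$, then $\varepsilon^{1/2-2H}\widetilde G_\varepsilon$ converges in law to $\mathscr N(0,T\sigma_H^2)$, where*
$$\sigma_H^2=-\int_0^\infty x^{2H}\rho(x)\,dx>0 .$$
*Both convergences in law are joint with $(B^{(1)},B^{(2)})$, and the limits are independent of this pair.*

**Proof.** Let $X=B^{(1)}\mathbf 1_{[0,T]}$ and $q(y)=y^{-2H}\int_{\mathbb R}(X_{u+y}-X_u)^2du$ for $y>0$. Then $Eq(y)\le C\min(1,y^{-2H})$. Also $q(y)\to T$ in $L^1(\Omega)$ as $y\to0$. Indeed, the range $0<u<T-y$ contributes a term of mean $T-y$ and variance at most $2Ty\int\rho^2$, and the rest has mean $O(y^{1-2H})$.

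Given $B^{(1)}$, the variable $\widetilde G_\varepsilon$ is the Wiener integral of $X*\varepsilon^{-1}\mathbf 1_{[0,\varepsilon]}$ against $B^{(2)}$. In the Hilbert space of $B^{(2)}$, we have $\|X\|^2=c\int_0^\infty y^{4H-2}q(y)dy$, which has finite mean if $H>\frac14$. The convolutions are contractions that converge strongly to the identity. The first claim follows by dominated convergence.

Since $\int_{\mathbb R}\rho=0$, the conditional variance $v_\varepsilon=\varepsilon^{2H-2}\iint X_uX_{u'}\rho((u-u')/\varepsilon)\,du\,du'$ satisfies
$$\varepsilon^{1-4H}v_\varepsilon=-\int_0^\infty x^{2H}\rho(x)\,q(\varepsilon x)\,dx .$$
If $H<\frac14$, this tends to $T\sigma_H^2$ in $L^1(\Omega)$. The function $\rho$ decreases on $(0,1)$, is negative on $[1,\infty)$ and has integral zero. It therefore changes sign exactly once on $(0,\infty)$, and $\sigma_H^2>0$. If $H=\frac14$, then $-x^{1/2}\rho(x)\sim1/(8x)$ at infinity, and the properties of $q$ give $v_\varepsilon/\log(1/\varepsilon)\to T/8$ in $L^1(\Omega)$.

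Finally, the conditional covariance of $\widetilde G_\varepsilon$ and $B_t^{(2)}$ is bounded by $\sup|X|$ times the total variation of $u\mapsto E[B_t^{(2)}B_u^{(2)}]$ on $[0,T+1]$. It therefore vanishes after normalization. The conditional Gaussian characteristic functions converge in probability, which gives the joint convergence in law. $\square$
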